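\documentclass[10pt,a4paper,reqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\fb}[2]{\{#1,#2\}_{\mathrm f}}
\newcommand{\slb}[2]{\{#1,#2\}_{\mathrm s}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Second-order expansion of a fast--slow Hamiltonian system:\\
A short proof by one canonical transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a Hamiltonian system in which finitely many slow degrees of freedom set the
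frequencies of finitely many fast harmonic oscillators. Klar, Matthies, Reina and Zimmer used weak
convergence methods to expand its solutions to second order in the timescale ratio \(\eps\). We
give a short, self-contained proof of their theorem. First, one canonical transformation removes
the fast angles from the energy up to a term of order \(\eps^4\). Then, Gronwall's inequality
applied to the transformed system gives the slow corrections. Finally, the oscillating corrections
are read off from the transformation. The proof does not need the original condition on resonances
of order three, and it improves the remainder from \(o(\eps^2)\) to \(\Oh(\eps^3)\).
\end{abstract}

\paragraph{Keywords:} Fast--slow Hamiltonian system, Asymptotic expansion, Lie transform,
Adiabatic invariant, Resonance

\section{Introduction}

The bonds of a molecule vibrate much faster than its shape changes, and resolving these vibrations
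is expensive in a simulation. A standard model of this situation is the motion in a potential
\(V+\eps^{-2}U\), whose stiff part keeps the system near a submanifold. The limit \(\eps\to0\) was
identified by Rubin and Ungar~\cite{RU}, Takens~\cite{Takens} and Bornemann~\cite{Bornemann}: the
vibrations survive as an additional potential for the slow motion. If \(\eps\) is only moderately
small, one also needs the corrections to this limit.

Formal expansions appear in~\cite[Appendix~C]{Bornemann}. The second-order expansion was proved by
Klar, Matthies and Zimmer~\cite{KMZ} for one fast and one slow degree of freedom. Klar, Matthies,
Reina and Zimmer~\cite{KMRZ} proved it for any number of each, with \(U\) quadratic and diagonal in
the fast variables. The latter theorem underlies their thermodynamic interpretation of the model,
and we know of no other proof of it. Their argument consists of ten lemmas. It bounds the scaled
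residuals, extracts convergent subsequences and identifies the limits by integration by parts and
stationary phase. The second-order correction of the actions alone takes twelve cases.

In this article, we simplify the energy instead of analysing the residuals. After a canonical
change of variables, the actions are constant up to \(\Oh(\eps^3)\) and the problem becomes a
regular perturbation of the limit system. The whole system for the slow corrections then comes from
one function \(K\), and all oscillating corrections come from two generating functions \(\chi_2\)
and \(\chi_3\). Each of these three functions is found in a few lines. One further order has to be
normalised, but a count of polynomial degrees shows that this is possible without calculating it.

The method is classical. Lie transforms go back to Hori~\cite{Hori} and Deprit~\cite{Deprit}, and
the scheme of transforming, solving and transforming back is that of higher-order
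averaging~\cite{AKN,SVM}. Benettin, Galgani and Giorgilli~\cite{BGG} applied normal forms to stiff
constraints. Avenda\~no-Camacho, Vallejo and Vorobiev~\cite{AVV} used them, with the splitting of
the Poisson bracket employed below, to compute second-order adiabatic invariants when the fast flow
is periodic. For one solution-dependent frequency, see also the modulated Fourier expansions of
Hairer and Lubich~\cite{HL}. Bounding the order of a resonance by a polynomial degree is familiar
from the Birkhoff normal form. Our contribution is to apply these ideas to the theorem
of~\cite{KMRZ}, with a grading which shows that only resonances of order two matter.

\subsection{Outline of the paper}

Section~\ref{sec:model} states the model and the non-resonance condition, and
Section~\ref{sec:summary} lists the results. Section~\ref{sec:aa} recalls the action--angle
variables. The theorem is stated and proved in Section~\ref{sec:exp}, and
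Section~\ref{sec:concl} concludes.

\section{The model problem}\label{sec:model}

Let \(V,\omega_1,\ldots,\omega_r\in C^\infty(\R^n)\), with \(V\) bounded from below and
\(\omega_\lambda\ge\omega_\ast>0\). Greek indices run over \(1,\ldots,r\), and \(D\) and \(D^2\)
denote the gradient and the Hessian in \(y\). The slow variables \(y\in\R^n\) and the fast variables
\(z\in\R^r\) obey Newton's equations for the energy
\begin{equation}\label{eq:newton}
E_\eps=\tfrac12|\dot y|^2+\tfrac12|\dot z|^2+V(y)
+\tfrac12\eps^{-2}\sum_\lambda\omega_\lambda^2(y)(z^\lambda)^2,
\end{equation}
with \(y(0)=y_\ast\), \(\dot y(0)=p_\ast\), \(z(0)=0\) and \(\dot z(0)=u_\ast\). After reflecting
some of the \(z^\lambda\), we may take \(u_\ast^\lambda\ge0\). The homogenised motion
of~\cite{Bornemann} is the solution of
\begin{equation}\label{eq:hom}
\ddot y_0=-DV(y_0)-\sum_\lambda\theta_\ast^\lambda D\omega_\lambda(y_0),\qquad
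y_0(0)=y_\ast,\quad\dot y_0(0)=p_\ast,\qquad
\theta_\ast^\lambda\coloneqq\frac{(u_\ast^\lambda)^2}{2\omega_\lambda(y_\ast)}.
\end{equation}
It exists for all times, since its potential is bounded from below. We fix any \(T>0\).

\subsection{Non-resonance condition}

\begin{assumption}\label{ass}
For all \(t\in[0,T]\) and \(\lambda\ne\mu\), we have \(\omega_\lambda(y_0(t))\ne\omega_\mu(y_0(t))\).
\end{assumption}

As the frequencies are positive, this is the first assumption of~\cite{KMRZ}, the absence of
resonances of order two. The second assumption made there is that \(y_0\) crosses every resonance
\(\ip{\gamma}{\omega(y)}=0\) with \(\gamma\in\mathbb Z^r\) and \(|\gamma|_1=3\) transversally. We do
not impose it.

\section{Summary of the main results}\label{sec:summary}

\begin{enumerate}
\item Theorem~\ref{thm} contains all assertions of the second-order expansion
theorem~\cite[Section~5.3]{KMRZ}, with the same correction terms. Its proof uses only Taylor's
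formula, Gronwall's inequality, the basic theory of ordinary differential equations and the fact
that Hamiltonian flows are canonical. In particular, it does not use the convergence theorem
of~\cite{Bornemann}.
\item The same proof gives three improvements. Resonances of order three are allowed without
restriction. The remainders are \(\Oh(\eps^3)\). The time derivative of the second-order residual
of the actions converges weakly\(^\ast\), a point left aside in a remark
in~\cite[Section~5.4]{KMRZ}.
\end{enumerate}

\section{The model problem in action--angle variables}\label{sec:aa}

Put \(L^\lambda\coloneqq\log\omega_\lambda\). The variables \(\xi=(\phi,\theta,y,p)\) used
in~\cite{Bornemann,KMRZ} are related to those of~\eqref{eq:newton} by
\[
z^\lambda=\eps\sqrt{\frac{2\theta^\lambda}{\omega_\lambda}}\,\sin\frac{\phi^\lambda}{\eps},\qquad
\dot z^\lambda=\sqrt{2\theta^\lambda\omega_\lambda}\,\cos\frac{\phi^\lambda}{\eps},\qquad
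\dot y=p+\frac\eps2\sum_\lambda\theta^\lambda DL^\lambda\sin\frac{2\phi^\lambda}{\eps}.
\]
In these variables the energy is
\begin{equation}\label{eq:E}
E_\eps=\frac12\Big|p+\frac\eps2\sum_\lambda\theta^\lambda DL^\lambda
\sin\frac{2\phi^\lambda}{\eps}\Big|^2+V+\sum_\lambda\theta^\lambda\omega_\lambda .
\end{equation}
The theorem concerns the solution \(\xi_\eps=(\phi_\eps,\theta_\eps,y_\eps,p_\eps)\) of the
canonical equations
\begin{equation}\label{eq:can}
\dot\phi=\partial_\theta E_\eps,\quad\dot\theta=-\partial_\phi E_\eps,\quad
\dot y=\partial_pE_\eps,\quad\dot p=-\partial_yE_\eps,\qquad
\xi(0)=\xi_\ast\coloneqq(0,\theta_\ast,y_\ast,p_\ast).
\end{equation}
These equations are smooth on all of \(\R^{2r+2n}\), so vanishing actions need no separate
treatment.

\section{Asymptotic expansion}\label{sec:exp}

\subsection{Leading-order expansion}

Let \(p_0\coloneqq\dot y_0\) and \(\phi_0^\lambda(t)\coloneqq\int_0^t\omega_\lambda(y_0(\tau))\,d\tau\).
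Then \(\xi_0\coloneqq(\phi_0,\theta_\ast,y_0,p_0)\) solves the canonical equations of
\[
h_0\coloneqq\tfrac12|p|^2+V+\sum_\lambda\theta^\lambda\omega_\lambda
\]
with \(\xi_0(0)=\xi_\ast\). The convergence \(\xi_\eps\to\xi_0\) is part of Theorem~\ref{thm}. We
write \(L_0^\lambda\coloneqq L^\lambda(y_0)\), \(DL_0^\lambda\coloneqq(DL^\lambda)(y_0)\) and so on.

\subsection{Reformulation of the governing equations}

We use the fast angles \(\psi\coloneqq2\phi/\eps\) and the coordinates \(x=(\psi,\theta,y,p)\). With
\[
c_\lambda\coloneqq\theta^\lambda\cos\psi^\lambda,\qquad
s_\lambda\coloneqq\theta^\lambda\sin\psi^\lambda,\qquad
k_\lambda\coloneqq\frac{\ip{p}{DL^\lambda}}{2\omega_\lambda},\qquad
g_{\lambda\mu}\coloneqq\ip{DL^\lambda}{DL^\mu},
\]
the energy~\eqref{eq:E} becomes
\[
E_\eps=h_0+\eps h_1+\eps^2h_2,\qquad h_1=\sum_\lambda\omega_\lambda k_\lambda s_\lambda,\qquad
h_2=\frac18\sum_{\lambda,\mu}g_{\lambda\mu}s_\lambda s_\mu .
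\]
The equations~\eqref{eq:can} say that \(\dot F=\{F,E_\eps\}\) for every function \(F\). Here the
Poisson bracket splits into a fast and a slow part,
\(\{F,G\}=\eps^{-1}\fb FG+\slb FG\), where
\[
\fb FG=2\ip{\partial_\psi F}{\partial_\theta G}-2\ip{\partial_\theta F}{\partial_\psi G},\qquad
\slb FG=\ip{\partial_yF}{\partial_pG}-\ip{\partial_pF}{\partial_yG}.
\]
We note the identities
\begin{equation}\label{eq:brackets}
\fb{s_\lambda}{c_\lambda}=2\theta^\lambda,\qquad
\fb{\theta^\lambda}{c_\lambda}=2s_\lambda,\qquad
\fb{\theta^\lambda}{s_\lambda}=-2c_\lambda,\qquad
\fb{h_0}{G}=-\partial_\omega G,
\end{equation}
where \(\partial_\omega\coloneqq2\sum_\lambda\omega_\lambda\partial_{\psi^\lambda}\). Finally, let
\(k_\lambda'\coloneqq\slb{k_\lambda}{h_0}\), so that \(k_\lambda'=dk_\lambda/dt\) along \(\xi_0\).
Along \(\xi_0\) we have
\begin{equation}\label{eq:k}
k_\lambda=\frac{\dot L_0^\lambda}{2\omega_\lambda},\qquad
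k_\lambda'=\frac{\ddot L_0^\lambda-(\dot L_0^\lambda)^2}{2\omega_\lambda},\qquad
\partial_pk_\lambda=\frac{DL_0^\lambda}{2\omega_\lambda},\qquad
\partial_yk_\lambda=\frac{d}{dt}\frac{DL_0^\lambda}{2\omega_\lambda}.
\end{equation}
The last identity holds because \(DL^\lambda/(2\omega_\lambda)=-D(1/(2\omega_\lambda))\) has a
symmetric Jacobian.

\subsection{First- and second-order expansion}

In this subsection, \(V\), \(\omega_\lambda\) and their derivatives are evaluated at \(y_0\), and
\(\psi_0\coloneqq2\phi_0/\eps\).

\begin{definition}\label{def}
The scaled residuals are
\[
\theta_1^\eps\coloneqq\frac{\theta_\eps-\theta_\ast}{\eps},\quad
\theta_2^\eps\coloneqq\frac{\theta_1^\eps-[\theta_1]^\eps}{\eps},\quad
\phi_2^\eps\coloneqq\frac{\phi_\eps-\phi_0}{\eps^2},\quad
y_2^\eps\coloneqq\frac{y_\eps-y_0}{\eps^2},\quad
p_2^\eps\coloneqq\frac{p_\eps-p_0}{\eps^2}.
\]
The oscillating corrections are
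\begin{align*}
[\theta_1^\lambda]^\eps&\coloneqq-\frac{\theta_\ast^\lambda\dot L_0^\lambda}{2\omega_\lambda}\sin\psi_0^\lambda,&
[\phi_2^\lambda]^\eps&\coloneqq-\frac{\dot L_0^\lambda}{4\omega_\lambda}\cos\psi_0^\lambda,\\
[y_2]^\eps&\coloneqq-\sum_\lambda\frac{\theta_\ast^\lambda DL_0^\lambda}{4\omega_\lambda}\cos\psi_0^\lambda,&
[p_2]^\eps&\coloneqq\sum_\lambda\frac{d}{dt}\Big(\frac{\theta_\ast^\lambda DL_0^\lambda}{4\omega_\lambda}\Big)\cos\psi_0^\lambda
\end{align*}
and, with \(\bar\phi_2\) as in Theorem~\ref{thm},
\begin{align*}
[\theta_2^\lambda]^\eps\coloneqq{}&\theta_\ast^\lambda
\Big(\frac{(\dot L_0^\lambda)^2-\ddot L_0^\lambda}{4\omega_\lambda^2}
-\frac{\dot L_0^\lambda}{\omega_\lambda}\bar\phi_2^\lambda\Big)\cos\psi_0^\lambda
+\frac{(\theta_\ast^\lambda)^2|DL_0^\lambda|^2}{16\omega_\lambda}\cos2\psi_0^\lambda\\
&+\sum_{\mu\ne\lambda}\frac{\theta_\ast^\lambda\theta_\ast^\mu\ip{DL_0^\lambda}{DL_0^\mu}}{8}
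\Big(\frac{\cos(\psi_0^\mu-\psi_0^\lambda)}{\omega_\mu-\omega_\lambda}
+\frac{\cos(\psi_0^\mu+\psi_0^\lambda)}{\omega_\mu+\omega_\lambda}\Big).
\end{align*}
\end{definition}

These are the functions defined in~\cite{KMRZ}. The longer formula for
\([\theta_2^\lambda]^\eps\) printed there results from inserting
\(\ddot L_0^\lambda=\ip{D^2L_0^\lambda\,\dot y_0}{\dot y_0}+\ip{DL_0^\lambda}{\ddot y_0}\)
and~\eqref{eq:hom}.

\begin{theorem}\label{thm}
Let Assumption~\ref{ass} hold, and let \((\bar\phi_2,\bar\theta_2,\bar y_2,\bar p_2)\) be the unique
solution of the linear system
\begin{subequations}\label{eq:lin}
\begin{align}
\frac{d\bar\phi_2^\lambda}{dt}&=\ip{D\omega_\lambda}{\bar y_2}
+\frac{\theta_\ast^\lambda|DL_0^\lambda|^2}{8}-\frac{(\dot L_0^\lambda)^2}{8\omega_\lambda},\\
\frac{d\bar\theta_2^\lambda}{dt}&=\frac{d}{dt}\frac{\theta_\ast^\lambda(\dot L_0^\lambda)^2}{8\omega_\lambda^2},\\
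\frac{d\bar y_2}{dt}&=\bar p_2-\sum_\lambda\frac{\theta_\ast^\lambda\dot L_0^\lambda}{4\omega_\lambda}DL_0^\lambda,\\
\frac{d\bar p_2}{dt}&=-D^2V\,\bar y_2-\sum_\lambda\Big(\bar\theta_2^\lambda D\omega_\lambda
+\theta_\ast^\lambda D^2\omega_\lambda\,\bar y_2
+\frac{(\theta_\ast^\lambda)^2}{8}D^2L_0^\lambda\,DL_0^\lambda
-\frac{\theta_\ast^\lambda\dot L_0^\lambda}{4\omega_\lambda}D^2L_0^\lambda\,p_0\Big)
\end{align}
\end{subequations}
with the \(\eps\)-independent initial values
\begin{equation}\label{eq:init}
\bar\phi_2(0)=-[\phi_2]^\eps(0),\quad\bar\theta_2(0)=-[\theta_2]^\eps(0),\quad
\bar y_2(0)=-[y_2]^\eps(0),\quad\bar p_2(0)=-[p_2]^\eps(0).
\end{equation}
There are \(\eps_0,C>0\) such that, for \(0<\eps<\eps_0\), the solution of~\eqref{eq:can} exists on
\([0,T]\) and each of the five functions
\[
\theta_1^\eps-[\theta_1]^\eps,\quad
\phi_2^\eps-[\phi_2]^\eps-\bar\phi_2,\quad
y_2^\eps-[y_2]^\eps-\bar y_2,\quad
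p_2^\eps-[p_2]^\eps-\bar p_2,\quad
\theta_2^\eps-[\theta_2]^\eps-\bar\theta_2,
\]
denoted by \(v_\eps\), satisfies
\begin{equation}\label{eq:est}
\|v_\eps\|_{L^\infty([0,T])}\le C\eps,\qquad\|\dot v_\eps\|_{L^\infty([0,T])}\le C.
\end{equation}
In particular, \(v_\eps\to0\) in \(C([0,T])\) and \(\dot v_\eps\overset{\ast}{\rightharpoonup}0\) in
\(L^\infty([0,T])\) as \(\eps\to0\).
\end{theorem}

The first condition in~\eqref{eq:init} fixes the value \(\bar\phi_2(0)\) that occurs in the second,
so the initial values are well defined.

\subsection{Proof of Theorem~\ref{thm}}

The proof has three steps. Lemma~\ref{lem:nf} constructs the transformation, and
Lemma~\ref{lem:slow} expands the solution in the new variables. We then return to the original
variables. Throughout, \(\eps_0\) is decreased when necessary, and constants do not depend on
\(\eps\).

The open set
\(\Omega\coloneqq\{y:\omega_\lambda(y)\ne\omega_\mu(y)\text{ for }\lambda\ne\mu\}\) contains
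\(y_0([0,T])\). Choose \(\delta>0\) so that it contains the closed \(2\delta\)-neighbourhood of this
curve. Let \(\mathcal N\) be the set of all \(x\) for which \((\theta,y,p)\) lies within distance
\(\delta\) of the curve \((\theta_\ast,y_0,p_0)([0,T])\). The letter \(R\) stands for a function of
\((\eps,x)\), possibly different at each occurrence, that is smooth on
\([-\eps_0,\eps_0]\times\mathcal N\) and \(2\pi\)-periodic in each angle. Such a function is
bounded, and so is each of its derivatives.

Let \(\chi=\eps^2\chi_2+\eps^3\chi_3+\eps^4\chi_4\), where the real functions \(\chi_j(x)\) are
smooth for \(y\in\Omega\) and \(2\pi\)-periodic in the angles. The Hamiltonian vector field of
\(\chi\) is
\[
\A\coloneqq\{\,\cdot\,,\chi\}=\sum_{j=1}^4\eps^j\A_j,\qquad
\A_j=\fb{\,\cdot\,}{\chi_{j+1}}+\slb{\,\cdot\,}{\chi_j},\qquad\chi_1=\chi_5=0.
\]
In the coordinates \(x\), this field is periodic in \(\psi\), smooth in \((\eps,x)\) and zero at
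\(\eps=0\). For small \(|\eps|\), its flow from \(\mathcal N\) therefore exists for times in
\([-1,1]\) and is smooth in \((\eps,x)\), also at \(\eps=0\). Let \(\T_\eps\) be the time-one map.
For \(\eps>0\) it is canonical, so it takes solutions of the canonical equations of
\(E_\eps\circ\T_\eps\) to solutions of those of \(E_\eps\). Taylor's formula in the flow time, with
integral remainder, gives
\begin{equation}\label{eq:lie}
F\circ\T_\eps^{\pm1}=F\pm\A F+\tfrac12\A^2F\pm\tfrac16\A^3F+\eps^4R
\end{equation}
whenever \(F\) is smooth and periodic in the angles, or is itself one of the angles.

\begin{lemma}\label{lem:nf}
The functions \(\chi_j\) can be chosen so that
\begin{equation}\label{eq:nf}
E_\eps\circ\T_\eps=h_0+\eps^2K+\eps^3Q_0+\eps^4R,\qquad
K\coloneqq\sum_\lambda\Big(\frac{(\theta^\lambda)^2|DL^\lambda|^2}{16}
-\frac{\theta^\lambda\ip{p}{DL^\lambda}^2}{8\omega_\lambda}\Big),
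\end{equation}
with a smooth function \(Q_0=Q_0(\theta,y,p)\), and
\begin{subequations}\label{eq:T}
\begin{align}
\phi^\lambda\circ\T_\eps&=\phi^\lambda-\tfrac12\eps^2k_\lambda\cos\psi^\lambda+\eps^3R,\label{eq:Ta}\\
y\circ\T_\eps&=y-\tfrac12\eps^2\textstyle\sum_\lambda c_\lambda\,\partial_pk_\lambda+\eps^3R,\label{eq:Tb}\\
p\circ\T_\eps&=p+\tfrac12\eps^2\textstyle\sum_\lambda c_\lambda\,\partial_yk_\lambda+\eps^3R,\label{eq:Tc}\\
\theta^\lambda\circ\T_\eps&=\theta^\lambda-\eps k_\lambda s_\lambda
+\eps^2\big(\tfrac12k_\lambda^2\theta^\lambda+B_\lambda\big)+\eps^3R,\label{eq:Td}
\end{align}
\end{subequations}
where
\[
B_\lambda\coloneqq-\frac{k_\lambda'c_\lambda}{2\omega_\lambda}
+\sum_{\mu\ne\lambda}\frac{g_{\lambda\mu}\theta^\lambda\theta^\mu}{8}
\frac{\cos(\psi^\mu-\psi^\lambda)}{\omega_\mu-\omega_\lambda}
+\sum_{\mu}\frac{g_{\lambda\mu}\theta^\lambda\theta^\mu}{8}
\frac{\cos(\psi^\mu+\psi^\lambda)}{\omega_\mu+\omega_\lambda}.
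\]
\end{lemma}

\begin{proof}
We apply~\eqref{eq:lie} to \(E_\eps\) and collect powers of \(\eps\).

\emph{Order \(\eps\).} The coefficient is \(h_1+\A_1h_0=h_1-\partial_\omega\chi_2\). It vanishes for
\[
\chi_2\coloneqq-\frac12\sum_\lambda k_\lambda c_\lambda .
\]
The operator \(\A_1=\fb{\,\cdot\,}{\chi_2}\) annihilates functions of \((y,p)\). By the definition of
the fast bracket and~\eqref{eq:brackets},
\begin{equation}\label{eq:A1}
\A_1\psi^\lambda=-k_\lambda\cos\psi^\lambda,\qquad
\A_1\theta^\lambda=-k_\lambda s_\lambda,\qquad
\A_1s_\lambda=-k_\lambda\theta^\lambda .
\end{equation}

\emph{Order \(\eps^2\).} The coefficient is \(h_2+\A_1h_1+\frac12\A_1^2h_0+\A_2h_0\). Since
\(\A_1h_0=-h_1\), it equals \(h_2+\frac12\A_1h_1+\slb{h_0}{\chi_2}-\partial_\omega\chi_3\), that is,
\[
\sum_{\lambda,\mu}\frac{g_{\lambda\mu}\theta^\lambda\theta^\mu}{16}
\big(\cos(\psi^\lambda-\psi^\mu)-\cos(\psi^\lambda+\psi^\mu)\big)
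-\frac12\sum_\lambda\omega_\lambda k_\lambda^2\theta^\lambda
+\frac12\sum_\lambda k_\lambda'c_\lambda-\partial_\omega\chi_3 .
\]
In the three sums, the terms without angles add up to \(K\). The others are cancelled by
\[
\chi_3\coloneqq\sum_\lambda\frac{k_\lambda's_\lambda}{4\omega_\lambda}
+\sum_{\lambda\ne\mu}\frac{g_{\lambda\mu}\theta^\lambda\theta^\mu}{32}
\frac{\sin(\psi^\lambda-\psi^\mu)}{\omega_\lambda-\omega_\mu}
-\sum_{\lambda,\mu}\frac{g_{\lambda\mu}\theta^\lambda\theta^\mu}{32}
\frac{\sin(\psi^\lambda+\psi^\mu)}{\omega_\lambda+\omega_\mu},
\]
where both double sums run over ordered pairs.

\emph{Order \(\eps^3\).} The coefficient is \(Q-\partial_\omega\chi_4\), where \(Q\) is its value for
\(\chi_4=0\). We only need to know which harmonics occur in \(Q\). Give each component of \(p\) the
weight one, and each \(\theta^\lambda\), \(c_\lambda\), \(s_\lambda\) the weight two. Let \(\Pw_d\)
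be the space of polynomials in these quantities of weight at most \(d\), with coefficients in
\(C^\infty(\Omega)\). The operator \(\partial_p\) lowers the weight by one, and \(\partial_y\) does
not raise it. Together with~\eqref{eq:brackets} and the Leibniz rule, this gives
\[
\slb{\Pw_d}{\Pw_e}\subset\Pw_{d+e-1},\qquad\fb{\Pw_d}{\Pw_e}\subset\Pw_{d+e-2}.
\]
We have \(h_i\in\Pw_{i+2}\), \(k_\lambda\in\Pw_1\) and \(k'_\lambda\in\Pw_2\), and moreover
\(\theta^\lambda\theta^\mu\sin(\psi^\lambda\pm\psi^\mu)=s_\lambda c_\mu\pm c_\lambda s_\mu\). Hence
\(\chi_2\in\Pw_3\) and \(\chi_3\in\Pw_4\). For \(\chi_4=0\), each \(\A_j\) therefore raises the
weight by at most \(j\). Now \(Q\) is a linear combination of terms
\(\A_{j_1}\cdots\A_{j_m}h_i\) with \(i+j_1+\dots+j_m=3\), so \(Q\in\Pw_5\). Thus \(Q\) is at most
quadratic in \((\theta,c,s)\), and
\[
Q=\sum_{\gamma\in\mathbb Z^r,\ |\gamma|_1\le2}Q_\gamma(\theta,y,p)\,e^{\mathrm i\ip\gamma\psi}.
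\]
For \(0<|\gamma|_1\le2\), the number \(\ip\gamma\omega\) is, up to sign, one of
\(\omega_\lambda\), \(\omega_\lambda+\omega_\mu\), or \(\omega_\lambda-\omega_\mu\) with
\(\lambda\ne\mu\). None of these vanishes on \(\Omega\). So
\[
\chi_4\coloneqq\sum_{0<|\gamma|_1\le2}\frac{Q_\gamma}{2\mathrm i\ip\gamma\omega}\,
e^{\mathrm i\ip\gamma\psi}
\]
is smooth and real, and \(Q-\partial_\omega\chi_4=Q_0\). This proves~\eqref{eq:nf}.

\emph{The transformation.} We apply~\eqref{eq:lie} to the coordinates. Formula~\eqref{eq:Ta}
follows from \(\phi=\eps\psi/2\) and~\eqref{eq:A1}. Formulas~\eqref{eq:Tb} and~\eqref{eq:Tc} follow
from \(\A_1y=\A_1p=0\), \(\A_2y=\partial_p\chi_2\) and \(\A_2p=-\partial_y\chi_2\).
For~\eqref{eq:Td}, we use~\eqref{eq:A1}, which gives
\(\A_1^2\theta^\lambda=k_\lambda^2\theta^\lambda\), and
\(\A_2\theta^\lambda=-2\partial_{\psi^\lambda}\chi_3=B_\lambda\).
\end{proof}

From now on we also regard \(\T_\eps\) as a map of the variables \(\xi\), by way of
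\(\psi=2\phi/\eps\).

\begin{lemma}\label{lem:slow}
For small \(\eps>0\), the solution \(X_\eps\) of the canonical equations of \(E_\eps\circ\T_\eps\)
with \(X_\eps(0)=\T_\eps^{-1}(\xi_\ast)\) exists on \([0,T]\) and stays in \(\mathcal N\). There is a
smooth function \(\xi_2=(\bar\phi_2,I,\bar y_2,\bar p_2)\), independent of \(\eps\), such that
\begin{equation}\label{eq:slow}
\|X_\eps-\xi_0-\eps^2\xi_2\|_{C^1([0,T])}\le C\eps^3 .
\end{equation}
With
\(\bar\theta_2^\lambda\coloneqq I^\lambda+\theta_\ast^\lambda(\dot L_0^\lambda)^2/(8\omega_\lambda^2(y_0))\),
the functions \(\bar\phi_2,\bar\theta_2,\bar y_2,\bar p_2\) solve~\eqref{eq:lin}.
\end{lemma}

\begin{proof}
Let \(f_0\) and \(f_2\) be the Hamiltonian vector fields of \(h_0\) and \(K\) in the variables
\(\xi\). They depend neither on \(\eps\) nor on \(\phi\). The derivative
\(\partial_\phi=2\eps^{-1}\partial_\psi\) acts only on the last term of~\eqref{eq:nf}. Hence, while
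\(X_\eps\) is in \(\mathcal N\),
\[
\dot X_\eps=f_0(X_\eps)+\eps^2f_2(X_\eps)+\Oh(\eps^3).
\]
The initial value \(X_\eps(0)\) is a smooth function of \(\eps\) near zero. By~\eqref{eq:lie}, its
only term of first order is \(\eps k_\lambda s_\lambda\) in the actions, and this vanishes at
\(\psi=0\). Thus \(X_\eps(0)=\xi_\ast+\eps^2b+\Oh(\eps^3)\) for some vector \(b\). Define \(\xi_2\) by
\begin{equation}\label{eq:var}
\dot\xi_2=\partial_\xi f_0(\xi_0)\,\xi_2+f_2(\xi_0),\qquad\xi_2(0)=b,
\end{equation}
and put \(\rho\coloneqq X_\eps-\xi_0-\eps^2\xi_2\). Let \(\eps^2\|\xi_2\|_{L^\infty}<\delta/2\). As
long as \(|\rho|\le\delta/2\), the solution is in \(\mathcal N\), and Taylor expansion of \(f_0\) and
\(f_2\) about \(\xi_0\) gives \(|\dot\rho|\le C|\rho|+C\eps^3\). Since \(\rho(0)=\Oh(\eps^3)\),
Gronwall's inequality yields \(|\rho|+|\dot\rho|\le C\eps^3\). For small \(\eps\) the value
\(\delta/2\) is never reached. So \(X_\eps\) exists on \([0,T]\) and~\eqref{eq:slow} holds.

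In components, \eqref{eq:var} reads \(\dot I=0\) and
\begin{gather*}
\dot{\bar\phi}_2^\lambda=\ip{D\omega_\lambda}{\bar y_2}+\partial_{\theta^\lambda}K,\qquad
\dot{\bar y}_2=\bar p_2+\partial_pK,\\
\dot{\bar p}_2=-D^2V\,\bar y_2-\sum_\lambda\big(I^\lambda D\omega_\lambda
+\theta_\ast^\lambda D^2\omega_\lambda\,\bar y_2\big)-\partial_yK .
\end{gather*}
Along \(\xi_0\) we have \(\ip{p_0}{DL_0^\lambda}=\dot L_0^\lambda\), and therefore
\begin{gather*}
\partial_{\theta^\lambda}K=\frac{\theta_\ast^\lambda|DL_0^\lambda|^2}{8}
-\frac{(\dot L_0^\lambda)^2}{8\omega_\lambda},\qquad
\partial_pK=-\sum_\lambda\frac{\theta_\ast^\lambda\dot L_0^\lambda}{4\omega_\lambda}DL_0^\lambda,\\
\partial_yK=\sum_\lambda\Big(\frac{(\theta_\ast^\lambda)^2}{8}D^2L_0^\lambda\,DL_0^\lambda
-\frac{\theta_\ast^\lambda\dot L_0^\lambda}{4\omega_\lambda}D^2L_0^\lambda\,p_0
+\frac{\theta_\ast^\lambda(\dot L_0^\lambda)^2}{8\omega_\lambda^2}D\omega_\lambda\Big).
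\end{gather*}
The last term combines with \(I^\lambda D\omega_\lambda\) to give
\(\bar\theta_2^\lambda D\omega_\lambda\), and we obtain~\eqref{eq:lin}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
The curve \(\T_\eps(X_\eps)\) solves~\eqref{eq:can} on \([0,T]\). By uniqueness,
\(\xi_\eps=\T_\eps(X_\eps)\), so it remains to insert~\eqref{eq:slow} into~\eqref{eq:T}. For the
moment, the barred functions are those of Lemma~\ref{lem:slow}, also in the definition of
\([\theta_2]^\eps\).

We write \(v=\Oh_1(\eps^j)\) if \(\|v\|_{L^\infty}+\eps\|\dot v\|_{L^\infty}\le C\eps^j\). By the
product rule, \(\Oh_1(\eps^i)\,\Oh_1(\eps^j)=\Oh_1(\eps^{i+j})\). Let \(x_\eps\) and
\(x_0=(\psi_0,\theta_\ast,y_0,p_0)\) be the curves \(X_\eps\) and \(\xi_0\) in the coordinates \(x\).
By~\eqref{eq:slow},
\[
x_\eps-x_0=(2\eps\bar\phi_2,0,0,0)+\Oh_1(\eps^2).
\]
Every fixed convex combination of \(x_\eps\) and \(x_0\) stays in \(\mathcal N\) and has velocity
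\(\Oh(\eps^{-1})\). Any function of type \(R\) is therefore \(\Oh_1(1)\) along it. For \(F\) of type
\(R\), Taylor's formula with integral remainder now gives
\begin{equation}\label{eq:taylor}
F(x_\eps)=F(x_0)+2\eps\ip{\partial_\psi F(x_0)}{\bar\phi_2}+\Oh_1(\eps^2)=F(x_0)+\Oh_1(\eps).
\end{equation}
We use the first form for the term \(-\eps k_\lambda s_\lambda\) in~\eqref{eq:Td}, and the second
form for all terms of order \(\eps^2\) in~\eqref{eq:T}. With~\eqref{eq:k}, the
formulas~\eqref{eq:Ta}--\eqref{eq:Tc} become
\begin{equation}\label{eq:final1}
(\phi_\eps,y_\eps,p_\eps)=(\phi_0,y_0,p_0)
+\eps^2\big(\bar\phi_2+[\phi_2]^\eps,\ \bar y_2+[y_2]^\eps,\ \bar p_2+[p_2]^\eps\big)+\Oh_1(\eps^3).
\end{equation}
Formula~\eqref{eq:Td} becomes, with all functions evaluated at \(x_0\),
\begin{align}
\theta_\eps^\lambda&=\theta_\ast^\lambda-\eps k_\lambda s_\lambda
+\eps^2\big(I^\lambda+\tfrac12k_\lambda^2\theta_\ast^\lambda\big)
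+\eps^2\big(B_\lambda-2k_\lambda c_\lambda\bar\phi_2^\lambda\big)+\Oh_1(\eps^3)\notag\\
&=\theta_\ast^\lambda+\eps[\theta_1^\lambda]^\eps+\eps^2\bar\theta_2^\lambda
+\eps^2[\theta_2^\lambda]^\eps+\Oh_1(\eps^3).\label{eq:final2}
\end{align}
The two lines agree term by term, by~\eqref{eq:k}. The multiple of \(\cos2\psi_0^\lambda\) in
\([\theta_2^\lambda]^\eps\) is the summand \(\mu=\lambda\) of the last sum in \(B_\lambda\).

At \(t=0\) we have \(\xi_\eps=\xi_0\) and \(\psi_0=0\). So \([\theta_1]^\eps(0)=0\), and the
coefficients of \(\eps^2\) in~\eqref{eq:final1} and~\eqref{eq:final2} do not depend on \(\eps\) at
this time. They are also \(\Oh(\eps)\), hence zero. This is~\eqref{eq:init}, and so the barred
functions are those of the theorem.

By~\eqref{eq:final1} and~\eqref{eq:final2}, the last four functions \(v_\eps\) are \(\Oh_1(\eps)\).
So is the first, because it equals \(\eps\theta_2^\eps\) and \(\theta_2^\eps=\Oh_1(1)\). This
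proves~\eqref{eq:est}. Finally, integration by parts gives \(\int_0^T\dot v_\eps w\,dt\to0\) for
\(w\in C^1([0,T])\). These functions are dense in \(L^1([0,T])\) and \(\dot v_\eps\) is bounded, so
\(\dot v_\eps\overset{\ast}{\rightharpoonup}0\).
\end{proof}

\begin{remark}
In~\cite{KMRZ}, phases such as \(2\psi^\lambda-\psi^\mu\) arise when the small denominators are
differentiated in time, and the transversality assumption serves to control them by stationary
phase. A monomial in \((\theta,c,s)\) containing such a harmonic has weight at least six. It
therefore cannot occur in \(Q\in\Pw_5\), which explains why that assumption is not needed.
\end{remark}

\section{Conclusion}\label{sec:concl}

We derived the second-order expansion of~\cite{KMRZ} from one canonical transformation and one
Gronwall estimate. The slow corrections solve the variational equation~\eqref{eq:var}, forced by the
Hamiltonian vector field of \(K\). The oscillating corrections are the terms of the
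transformation~\eqref{eq:T}, together with the phase shift in~\eqref{eq:taylor}.
Assumption~\ref{ass} is used only to keep the denominators \(\omega_\lambda-\omega_\mu\) in
\(\chi_3\) and \(\chi_4\) away from zero.

The count of weights relies on the stiff potential being quadratic and diagonal in the fast
variables. For general constraining potentials, conditions on resonances of order three already
enter the leading-order theory~\cite{Takens,Bornemann}, and we make no claim about that setting.

\end{document}
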